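\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\aff}{{\mathfrak{aff}}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\ph}{\partial_h}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}

\title{{\bf Hochschild cohomology and linearization for jets of vector fields on the line}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g_N$ be the solvable Lie algebra of jets of order $N+1$ of vector
fields on the line which vanish at the origin. We prove that for
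$N\geq 12$ the enveloping algebra of $\g_N$ has vanishing second
Hochschild cohomology, and hence no nontrivial formal deformations.
Solvable Lie algebras which are strongly rigid in the sense of Bordemann,
Makhlouf and Petit thus exist in every dimension from 13 on. We also
prove that every formal, analytic or smooth Poisson structure with linear
part $\g_N$ is linearizable. In particular, the derived length of a
nondegenerate solvable Lie algebra can be arbitrarily large. Both results
are reduced to a finite computation by the Euler vector field, which is
hamiltonian for these algebras. Some further examples are derived.
\end{abstract}

\section{Introduction}

Since Gerstenhaber's work \cite{Ge} it has been known that the enveloping
algebra of a semisimple Lie algebra cannot be deformed as an associative
algebra. The classical counterpart of this fact is Weinstein's theorem
\cite{We} that a Poisson structure with semisimple linear part is formally
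linearizable, which Conn extended to the analytic category \cite{Co1} and,
for compact type, to the smooth one \cite{Co2}. A Lie algebra with the
first property is called {\em strongly rigid}, and one with the second is
called {\em nondegenerate}. The problem of finding the nondegenerate Lie
algebras goes back to \cite{We}. Beyond the reductive case, the known
examples include certain algebras of dimension at most four
\cite{Du}\cite{DZ2}, sums of copies of $\aff(1)$ \cite{DM}, and the affine
algebras $\aff(n)$ \cite{DZ1}. In all the examples known to us, the
radical has derived length at most three.

Strong rigidity was studied systematically by Bordemann, Makhlouf and
Petit \cite{BMP}. They showed that a strongly rigid Lie algebra $\g$ must
be rigid as a Lie algebra and must satisfy $H^2(\g,\C)=0$, and they
classified the strongly rigid algebras of dimension at most six. Their
list contains only two nonzero solvable algebras, $\C$ and $\aff(1)$; the
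other candidates are eliminated by polynomial deformations of the linear
Poisson structure. As far as we know, it has remained open whether there
is any other solvable example.

We show here that there are infinitely many. Let $\g_N$ have the basis
$e_0,\dots,e_N$ and the bracket $[e_i,e_j]=(j-i)e_{i+j}$, where $e_k=0$
for $k>N$. Thus $\g_0$ and $\g_1$ are the two algebras just mentioned. We
prove that for every $N\geq 12$ the algebra $\g_N$ is strongly rigid
(Theorem \ref{thm:main}), and that it is nondegenerate in the formal,
analytic and smooth categories (Theorem \ref{thm:linear}). The derived
length of $\g_N$ grows like $\log_2N$. We do not obtain a classification
of the strongly rigid or of the nondegenerate Lie algebras.

We begin with the Hochschild cohomology of the enveloping algebra. It is
the cohomology of $\g_N$ with coefficients in all the symmetric powers of
the adjoint representation. The first symmetric power governs the
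rigidity of $\g_N$ as a Lie algebra, which is known for $N\geq12$ (see
\cite{Ca}\cite{Mi}); our contribution concerns the higher powers. We pull
cocycles back to the infinite dimensional algebra $L_1$ of vector fields,
whose cohomology has been studied by Goncharova \cite{Go}, Feigin and
Fuchs \cite{FF}, and Fialowski \cite{Fi}. There a cocycle is determined
by two polynomials, and a single Jacobi identity of weight 12 forces it to
be trivial. A separate argument near weight $2N$ shows that its primitive
descends to the quotient.

We then pass from formal to smooth and analytic structures. The idea of
first normalizing a vector field which preserves the Poisson structure is
that of Dufour \cite{Du}. In our case this makes the structure polynomial
in all variables but one, and the cohomology computed earlier removes the
nonlinear terms in finitely many steps.

The final section contains further examples, and explains why the bound
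$N\geq12$ cannot be lowered.

\section{Linear Poisson structures}

This section fixes the notation and states the known results that we use.
General references are \cite{DZ2} and \cite{Fu}. The ground field $\K$
has characteristic zero.

Let $\g$ be a finite dimensional Lie algebra, with enveloping algebra
$U\g$ and symmetric algebra $S\g$. The Chevalley--Eilenberg complex of
$\g$ with values in $S\g$ is the complex of polynomial multivector fields
on $\g^*$. Up to sign, its differential is the Schouten bracket with the
linear Poisson structure $\pi_0$.

\begin{defi}
The algebra $\g$ is {\em strongly rigid} if every formal associative
deformation of $U\g$ is equivalent to the trivial one. It is {\em
formally (analytically, smoothly) nondegenerate} if every formal
(analytic, smooth) germ of a Poisson structure which vanishes at the
origin and has linear part $\pi_0$ is equal to $\pi_0$ in suitable formal
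(analytic, smooth) coordinates.
\end{defi}

\begin{thm}\label{thm:known}
\begin{enumerate}
\item {\rm(\cite{CE})} The Hochschild cohomology of $U\g$ is
$HH^q(U\g)\cong H^q(\g,U\g)\cong H^q(\g,S\g)$. The second isomorphism is
induced by symmetrization.
\item {\rm(\cite{Ge})} An associative algebra with $HH^2=0$ has only
trivial formal deformations.
\item {\rm(\cite{We})} If $H^2(\g,S^k\g)=0$ for all $k\geq2$, then $\g$ is
formally nondegenerate.
\end{enumerate}
\end{thm}

Let $L_k$ be spanned by the vector fields $e_i=t^{i+1}\,d/dt$ with
$i\geq k$, so that $[e_i,e_j]=(j-i)e_{i+j}$. Put
$$\g_N=L_0/L_{N+1},\qquad \n=L_1/L_{N+1}.$$
{\em Until Section \ref{sec:examples} we assume that $N\geq12$.} The
following is the case of degree two of Goncharova's theorem.

\begin{thm}\label{thm:gon}
{\rm(\cite{Go})} Let $c$ be a 2-cocycle of $L_1$ with values in a trivial
module, such that $c(e_i,e_j)=0$ unless $i+j=w$. If $w\neq5,7$, there is
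an element $v$ with $c(e_i,e_j)=(j-i)v$ whenever $i+j=w$.
\end{thm}

We denote by $h,x_1,\dots,x_N$ the linear functions on $\g_N^*$ given by
$e_0,\dots,e_N$, and we set $x_j=0$ for $j>N$. The algebra $L_1$ acts on
$S=\K[x_1,\dots,x_N]$ by the derivations
$$e_i\,x_j=(j-i)\,x_{i+j},$$
and $L_{N+1}$ acts as zero. We have
$$\pi_0=\ph\wedge E+P_0,\qquad E=\sum_i i\,x_i\partial_i,\qquad
P_0=\sum_{i<j}(j-i)\,x_{i+j}\,\partial_i\wedge\partial_j,$$
where $\partial_i=\partial/\partial x_i$. So the Euler field $E$ is the
hamiltonian vector field of $h$.

We use two gradings. The {\em weight} is the eigenvalue of the Lie
derivative $\Lie_E$: the weights of $x_i$ and $\partial_i$ are $i$ and
$-i$, and those of $h$ and $\ph$ are zero. The {\em degree} is the
polynomial degree in $x_1,\dots,x_N$. We write $S_w$ for the part of $S$
of weight $w$.

Let $V^q$ be the space of polynomial $q$-vector fields of weight zero in
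the variables $x_1,\dots,x_N$. It is finite dimensional, and for $q\geq1$
its elements have no term of degree zero. It is also the space of
$q$-cochains $c$ of $\n$ with
$c(e_{i_1},\dots,e_{i_q})\in S_{i_1+\dots+i_q}$. The differential
$d:V^q\to V^{q+1}$ of $\n$ preserves the degree. We call cochains of
$L_1$ with the same property {\em cochains of weight zero}.

Finally, consider a bivector field $\pi=\ph\wedge X+P$, where $X$ and $P$
are fields in the $x$-variables depending on $h$. Its bracket is
$$\{F,G\}=P(F,G)+(\ph F)\,X(G)-X(F)\,\ph G.$$
The Jacobi identities for the triples $(h,x_i,x_j)$ and $(x_i,x_j,x_k)$
are
\begin{equation}\label{eq:jacobi}
\Lie_XP=\ph X\wedge X,\qquad\qquad \Jac(P)+\ph P\wedge X=0,
\end{equation}
where $\Jac(P)$ is the cyclic sum of $P(P(\cdot,\cdot),\cdot)$. Up to
sign, both the map $Y\mapsto\Lie_YP_0$ and the linearization of $\Jac$ at
$P_0$ are equal to $d$.

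\section{Hochschild cohomology}

Our main result is the following.

\begin{thm}\label{thm:main}
For $N\geq12$,
$$H^0(\g_N,S\g_N)=\K,\qquad H^1(\g_N,S\g_N)=\K\,\ph,\qquad
H^2(\g_N,S\g_N)=0.$$
Hence $HH^2(U\g_N)=0$, and $\g_N$ is strongly rigid and formally
nondegenerate.
\end{thm}

The theorem will be deduced from the corresponding statement for the
nilradical.

\begin{pro}\label{pro:nil}
The cocycles in $V^1$ are the multiples of $E$, and every cocycle in $V^2$
lies in $dV^1$.
\end{pro}

The second assertion takes several steps. We first work on $L_1$, and
then return to its quotient $\n$. Write $D=e_1$. For a 2-cochain $c$ of
$L_1$ with values in $S$, put $c_{ij}=c(e_i,e_j)$. The cocycle identity
is
\begin{equation}\label{eq:cocycle}
e_ic_{jk}-e_jc_{ik}+e_kc_{ij}-(j-i)c_{i+j,k}+(k-i)c_{i+k,j}
-(k-j)c_{j+k,i}=0.
\end{equation}
We call $c$ {\em normalized} if $c_{1n}=0$ for all $n$. Define two
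elements of $UL_1$, of weights 7 and 5:
\begin{align*}
A={}&-\tfrac1{20}D^7+\tfrac65e_2D^5-6e_3D^4+48e_4D^3-576e_6D+72e_7\\
&-72e_2e_3D^2+324e_3^2D+432e_2e_5-648e_3e_4,\\
B={}&D^5-30e_2D^3+144e_3D^2-648e_4D+1512e_5+144e_2^2D-504e_3e_2 .
\end{align*}

\begin{lem}\label{lem:AB}
Let $c$ be a normalized 2-cocycle of $L_1$ with values in $S$, and put
$p=c_{23}$ and $q=c_{34}$. Then
$$Ap+Bq=0.$$
If $p=q=0$, then $c=0$.
\end{lem}
\pf For $i=1$, Equation (\ref{eq:cocycle}) reads
$Dc_{jk}=(j-1)c_{j+1,k}+(k-1)c_{j,k+1}$. With $r=c_{45}$ and $s=c_{56}$,
this gives successively
$$c_{24}=\tfrac12Dp,\qquad c_{35}=\tfrac13Dq,\qquad c_{46}=\tfrac14Dr,
\qquad c_{57}=\tfrac15Ds,$$
\begin{align*}
c_{25}&=\tfrac16D^2p-\tfrac13q, &
c_{26}&=\tfrac1{24}D^3p-\tfrac16Dq,\\
c_{36}&=\tfrac1{12}D^2q-\tfrac12r, &
c_{37}&=\tfrac1{60}D^3q-\tfrac15Dr,\\
c_{47}&=\tfrac1{20}D^2r-\tfrac35s, &
c_{48}&=\tfrac1{120}D^3r-\tfrac15Ds,\\
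c_{27}&=\tfrac1{120}D^4p-\tfrac1{20}D^2q+\tfrac1{10}r, &
c_{28}&=\tfrac1{720}D^5p-\tfrac1{90}D^3q+\tfrac1{20}Dr,\\
c_{38}&=\tfrac1{360}D^4q-\tfrac1{20}D^2r+\tfrac15s, &
c_{39}&=\tfrac1{2520}D^5q-\tfrac1{105}D^3r+\tfrac3{35}Ds,
\end{align*}
$$c_{29}=\tfrac1{5040}D^6p-\tfrac1{504}D^4q+\tfrac1{70}D^2r-\tfrac1{35}s.$$
For the triples $(2,3,4)$, $(2,4,5)$ and $(3,4,5)$, Equation
(\ref{eq:cocycle}) is
\begin{align*}
e_2q-e_3c_{24}+e_4p+r-2c_{36}+c_{27}&=0,\\
e_2r-e_4c_{25}+e_5c_{24}+2s-3c_{47}+c_{29}&=0,\\
e_3r-e_4c_{35}+e_5q+c_{57}-2c_{48}+c_{39}&=0.
\end{align*}
After substitution these become
\begin{align}
252\,r={}&(26D^2-120e_2)q+(-D^4+60e_3D-120e_4)p,\label{eq:r}\\
\tfrac{132}{35}\,s={}&(\tfrac{19}{140}D^2-e_2)r
+(\tfrac1{504}D^4-\tfrac13e_4)q\notag\\
&+(-\tfrac1{5040}D^6+\tfrac16e_4D^2-\tfrac12e_5D)p,\label{eq:s}\\
\tfrac{24}{35}\,Ds={}&(\tfrac{11}{420}D^3-e_3)r
+(-\tfrac1{2520}D^5+\tfrac13e_4D-e_5)q.\label{eq:Ds}
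\end{align}
Apply $2D$ to (\ref{eq:s}) and subtract 11 times (\ref{eq:Ds}). This
eliminates $s$. Using $De_n=e_nD+(n-1)e_{n+1}$, we find
\begin{equation}\label{eq:T}
Tr+(\tfrac1{120}D^5-\tfrac{13}3e_4D+9e_5)q
+(-\tfrac1{2520}D^7+\tfrac13e_4D^3-4e_6D)p=0,
\end{equation}
where $T=-\frac1{60}D^3-2e_2D+9e_3$. The same commutation rule, together
with $e_2e_3=e_3e_2+e_5$, gives
\begin{align*}
T(13D^2-60e_2)={}&-\tfrac{13}{60}D^5-25e_2D^3+120e_3D^2+6e_4D+126e_5\\
&+120e_2^2D-420e_3e_2,\\
T(-D^4+60e_3D-120e_4)={}&\tfrac1{60}D^7+2e_2D^5-10e_3D^4-4e_4D^3+48e_6D\\
&+120e_7-120e_2e_3D^2+540e_3^2D\\
&+720e_2e_5-1080e_3e_4 .
\end{align*}
Inserting (\ref{eq:r}) into (\ref{eq:T}) and multiplying by $756/5$, we
obtain $Ap+Bq=0$.

Now suppose that $p=q=0$ and $c\neq0$. Let $w$ be the least value of
$i+j$ for which $c_{ij}\neq0$. Since $c_{25}=0$ by the formula above,
$w\neq5,7$. When $i+j+k=w$, the first three terms of (\ref{eq:cocycle})
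vanish. Hence the $c_{ij}$ with $i+j=w$ form a cocycle with values in a
trivial module, and $c_{ij}=(j-i)v$ by Theorem \ref{thm:gon}. From
$c_{1,w-1}=0$ we get $v=0$, a contradiction. \qed

The operators $A$ and $B$ preserve the degree. On the variables they act
by $Ax_n=\tau_nx_{n+7}$ and $Bx_n=\sigma_nx_{n+5}$, where
\begin{equation}\label{eq:values}
\begin{array}{c|rrrrrrr}
n&1&2&3&4&5&6&7\\ \hline
\tau_n&-3456&-1620&-576&0&288&&\\
\sigma_n&-6048&-3588&-2160&-1296&-768&-468&-288
\end{array}
\end{equation}
The relation $\tau_5+\sigma_7=0$ is a useful check, since $(p,q)=(x_5,x_7)$
comes from a coboundary.

\begin{lem}\label{lem:solve}
Let $p\in S_5$ and $q\in S_7$ satisfy $Ap+Bq=0$. If the monomials $x_5$
and $x_1x_4$ do not occur in $p$, then $p=q=0$.
\end{lem}
\pf First, $B$ is injective on $S_7$. Indeed, let $x_n$ be the variable of
largest index which occurs in $q\neq0$. The part of $Bq$ containing
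$x_{n+5}$ is $\sigma_nx_{n+5}\,\partial_nq$. This is nonzero, because
$\sigma_n\neq0$ and $n+5\leq12\leq N$. So it suffices to prove that
$p=0$, and we may treat each degree separately. Only the degrees
$2,3,4,5$ occur in $p$.

In each degree we compute a few coefficients of $Ap+Bq$ by the Leibniz
rule. Two observations shorten the work. The variables $x_1$ and $x_2$
are never created by the $e_i$. Also, $Dx_1=0$, and each term of $A$ and
$B$ has at most two factors other than $D$, so the exponent of $x_1$
drops by at most two. For example, modulo $x_7,x_8,\dots$ we have
\begin{gather*}
D(x_3x_4)=2x_4^2+3x_3x_5,\qquad D^3(x_3x_4)=54x_5^2+96x_4x_6,\\
D^5(x_3x_4)=2880x_6^2,
\end{gather*}
and the terms $D^5$, $-30e_2D^3$ and $144e_2^2D$ of $B$ contribute $2880$,
$-5760$ and $2304$ to the coefficient of $x_6^2$ in $B(x_3x_4)$. Apart
from multiples of the entries of (\ref{eq:values}), the coefficients that
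we need are the following.
$$
\begin{array}{l|l|l}
\mbox{polynomial}&\mbox{monomial}&\mbox{coefficient}\\ \hline
A(x_2x_3)&x_3x_9&\tau_2-1764+3600-1728+864+1728-1440=-360\\
B(x_2x_5)&x_3x_9&4200-9000+3456-648+2160=168\\
A(x_2x_3)&x_6^2&-1008+1728-2304=-1584\\
B(x_2x_5)&x_6^2&480-1440+5184=4224\\
B(x_3x_4)&x_6^2&2880-5760+2304=-576\\
A(x_1x_2)&x_5^2&-864-1944=-2808\\
B(x_1x_4)&x_5^2&5832-432=5400\\
B(x_2x_3)&x_5^2&360-720-864+288+504=-432\\
A(x_1^2x_3)&x_4^3&324\cdot16=5184\\
B(x_1x_3^2)&x_4^3&144\cdot(-16)=-2304\\
A(x_1^2x_3)&x_3^2x_6&432\cdot8=3456\\
B(x_1^2x_5)&x_3^2x_6&144\cdot8=1152\\
B(x_1x_3^2)&x_3^2x_6&\sigma_1+1440-2304=-6912\\
B(x_1^2x_2x_3)&x_3^4&144\cdot2=288\\
B(x_1^4x_3)&x_1^2x_3^2x_4&3456-12096=-8640
\end{array}
$$
Below, each equation is labeled by the monomial whose coefficient it
expresses. Unknowns already shown to vanish are omitted.

\medskip\noindent
(a) Degree 2. Let $p=a\,x_2x_3$ and $q=b_1x_1x_6+b_2x_2x_5+b_3x_3x_4$.
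Then
$$
\begin{array}{ll}
x_1x_{11}:&-468b_1=0,\\
x_2x_{10}:&-576a-768b_2=0,\\
x_3x_9:&-360a+168b_2-1296b_3=0,\\
x_6^2:&-1584a+4224b_2-576b_3=0.
\end{array}
$$
The second and third equations give $b_2=-\frac34a$ and $b_3=-\frac38a$.
The last one becomes $-4536a=0$.

\medskip\noindent
(b) Degree 3. Let $p=a_1x_1^2x_3+a_2x_1x_2^2$ and
$$q=b_1x_1^2x_5+b_2x_1x_2x_4+b_3x_1x_3^2+b_4x_2^2x_3.$$
Then
$$
\begin{array}{ll}
x_2^2x_8:&-3456a_2-2160b_4=0,\\
x_1x_2x_9:&-3240a_2-1296b_2=0,\\
x_2x_5^2:&-5616a_2+5400b_2-864b_4=0.
\end{array}
$$
Thus $b_4=-\frac85a_2$ and $b_2=-\frac52a_2$, and the third equation
becomes $-\frac{88668}{5}a_2=0$. So $a_2=b_2=b_4=0$. Next,
$$
\begin{array}{ll}
x_1^2x_{10}:&-576a_1-768b_1=0,\\
x_4^3:&5184a_1-2304b_3=0,\\
x_3^2x_6:&3456a_1+1152b_1-6912b_3=0.
\end{array}
$$
Thus $b_1=-\frac34a_1$ and $b_3=\frac94a_1$, and the last equation becomes
$-12960a_1=0$.

\medskip\noindent
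(c) Degree 4. Let $p=a\,x_1^3x_2$ and
$q=b_1x_1^3x_4+b_2x_1^2x_2x_3+b_3x_1x_2^3$. Then
$$
\begin{array}{ll}
x_2^3x_6:&-6048b_3=0,\\
x_3^4:&288b_2=0,\\
x_1^2x_2x_8:&-10368a=0.
\end{array}
$$

\noindent
(d) Degree 5. Let $p=a\,x_1^5$ and $q=b_1x_1^4x_3+b_2x_1^3x_2^2$. Then
$$
\begin{array}{ll}
x_1^3x_2x_7:&-7176b_2=0,\\
x_1^2x_3^2x_4:&-8640b_1=0,\\
x_1^4x_8:&-17280a=0.
\end{array}
$$
In every case $p=0$. \qed

\begin{pro}\label{pro:L1}
Every 2-cocycle of weight zero of $L_1$ with values in $S$ is the
coboundary of a 1-cochain of weight zero.
\end{pro}
\pf Recall that $d\varphi(u,v)=u\varphi(v)-v\varphi(u)-\varphi([u,v])$.
Given the cocycle $c$, set $\varphi(e_1)=\varphi(e_2)=0$ and
$$(n-1)\varphi(e_{n+1})=D\varphi(e_n)-c_{1n},\qquad n\geq2.$$
Then $c-d\varphi$ is normalized, so we may assume that $c$ is.

Let $\varphi_1(e_1)=0$ and $\varphi_1(e_n)=x_n$ for $n\geq2$. Let
$\varphi_2(e_2)=x_1^2$ and $\varphi_2(e_n)=0$ for $n\neq2$. The
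coboundaries of these two cochains are normalized, and
$$d\varphi_1(e_2,e_3)=x_5,\qquad d\varphi_2(e_2,e_3)=4x_1x_4.$$
After subtracting a combination of them, we may assume that $x_5$ and
$x_1x_4$ do not occur in $c_{23}$. Lemmas \ref{lem:AB} and
\ref{lem:solve} now give $c=0$. \qed

To return to $\n$, we need two more lemmas.

\begin{lem}\label{lem:inv}
An $\n$-invariant element of $S_w$ with $w\leq2N+2$ is a polynomial in
$x_N$.
\end{lem}
\pf Let $f\in S_w$ be invariant, and let $x_j$ be the variable of smallest
index which occurs in $f$. Suppose that $j<N$. Since
$$0=e_{N-j}f=(2j-N)\,x_N\,\partial_jf,$$
we have $N=2j$, and so $j\geq6$. Invariance under $e_{j-1}$ and $e_{j-2}$
gives
\begin{gather*}
x_{N-1}\partial_jf+2x_N\partial_{j+1}f=0,\\
2x_{N-2}\partial_jf+3x_{N-1}\partial_{j+1}f+4x_N\partial_{j+2}f=0.
\end{gather*}
By the first equation, $x_N$ divides $\partial_jf$. By the second, it then
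divides $\partial_{j+1}f$. By the first again, $x_N^2$ divides
$\partial_jf$, which is nonzero. Hence $w\geq2N+j>2N+2$, a contradiction.
\qed

\begin{lem}\label{lem:top}
Let $Q_n\in S_n$, for $n>N$, satisfy $e_iQ_n=(n-i)Q_{n+i}$ for all
$i\geq1$. Then all the $Q_n$ vanish.
\end{lem}
\pf We may assume that the $Q_n$ are homogeneous of a common degree.
Taking $i=N+1$ shows that $Q_n=0$ for $n\geq2N+3$. If they do not all
vanish, the last nonzero one is invariant. By Lemma \ref{lem:inv} it is a
multiple of $x_N^2$. Put $y_k=x_{N-k}$. After rescaling,
\begin{align*}
Q_{2N}&=y_0^2, & Q_{2N-1}&=a\,y_0y_1,\\
Q_{2N-2}&=b\,y_0y_2+b'y_1^2, & Q_{2N-3}&=c\,y_0y_3+c'y_1y_2.
\end{align*}
The relations $e_iQ_{2N-i}=(2N-2i)Q_{2N}$ for $i=1,2,3$ give
$$a=\frac{2(N-1)}{N-2},\qquad b=\frac{2(N-2)}{N-4},\qquad
c=\frac{2(N-3)}{N-6}.$$
The relations for $e_1Q_{2N-2}$ and $e_1Q_{2N-3}$ give
\begin{align*}
(N-3)b+2(N-2)b'&=(2N-3)a,\\
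(N-4)c+(N-2)c'&=2(N-2)b,\\
(N-3)c'&=2(N-2)b'.
\end{align*}
Eliminating $b'$ and $c'$, we get
$$(N-3)\Bigl(3b-\frac{N-4}{N-2}\,c\Bigr)-(2N-3)a=0.$$
But with the values of $a,b,c$ above, the left side equals
$$\frac{-12N}{(N-2)(N-4)(N-6)},$$
which is not zero. \qed

\noindent{\bf Proof of Proposition \ref{pro:nil}.}
Let $\delta\in V^1$ be a cocycle. After subtracting a multiple of $E$, we
have $\delta(e_1)=0$. Write $\delta(e_2)=\mu x_2+\nu x_1^2$. The identity
$(n-1)\delta(e_{n+1})=D\delta(e_n)$ gives $\delta(e_n)=\mu x_n$ for
$n\geq3$. Then $0=d\delta(e_2,e_3)=\mu x_5+4\nu x_1x_4$, so $\delta=0$.

Let $c\in V^2$ be a cocycle. By Proposition \ref{pro:L1}, its pullback to
$L_1$ is $d\varphi$ for some $\varphi$ of weight zero. For $n>N$, the
element $e_n$ acts as zero on $S$, and $d\varphi(e_i,e_n)=0$. Hence the
polynomials $Q_n=\varphi(e_n)$ satisfy the hypothesis of Lemma
\ref{lem:top}. So $\varphi$ vanishes on $L_{N+1}$, and it descends to a
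primitive of $c$ in $V^1$. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Since $E$ is hamiltonian, $\Lie_E$ is homotopic to zero. We may therefore
restrict to the subcomplex of weight zero. Its 0-cochains are the
polynomials $F(h)$, with hamiltonian fields $F'(h)E$. This gives
$H^0=\K$. Its 1-cochains are the fields $F(h)\ph+Y$ with $Y\in V^1[h]$,
and
\begin{equation}\label{eq:cobound}
\Lie_{F\ph+Y}\,\pi_0=-F'\,\ph\wedge E+\Lie_YP_0-\ph Y\wedge E .
\end{equation}

We claim that every solution $Y\in V^1[h]$ of $\Lie_YP_0=\ph Y\wedge E$
has the form $f(h)E$. Let $Y^{(k)}$ be its part of degree $k$. Then
$\Lie_{Y^{(k)}}P_0=\ph Y^{(k-1)}\wedge E$. For $k=1$ the right side
vanishes, so $Y^{(1)}=f(h)E$ by Proposition \ref{pro:nil}. The right side
then vanishes for $k=2$, so $Y^{(2)}=0$, and so on. This proves the
claim, and with (\ref{eq:cobound}) it gives $H^1=\K\ph$.

A 2-cochain of weight zero is $\ph\wedge X+P$, with $X\in V^1[h]$ and
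$P\in V^2[h]$. Linearizing (\ref{eq:jacobi}) at $(E,P_0)$, we see that it
is a cocycle exactly when
$$\Lie_XP_0=\ph X\wedge E,\qquad dP=\pm\,\ph P\wedge E.$$
By the claim, $X=f(h)E$. Subtracting the coboundary of a field $F(h)\ph$,
we may assume that $X=0$.

Let $P^{(k)}$ be the nonzero part of $P$ of lowest degree. Since
$\ph P\wedge E$ has only terms of degree greater than $k$, we have
$dP^{(k)}=0$. By Proposition \ref{pro:nil}, $P^{(k)}=\Lie_YP_0$ for some
$Y\in V^1[h]$ of degree $k$. By (\ref{eq:cobound}), the cocycle
$P-\Lie_Y\pi_0$ again lies in $V^2[h]$, and all its terms have degree
greater than $k$. The degrees in $V^2$ are bounded, so this process ends
with zero. Thus $H^2=0$, and the remaining assertions follow from Theorem
\ref{thm:known}. \qed

\section{Linearization of a Poisson structure}

In this section $\K$ is $\R$ or $\C$. The word {\em regular} means smooth
throughout (for $\K=\R$), or analytic throughout. All objects are germs
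at the origin.

\begin{thm}\label{thm:linear}
For $N\geq12$, every regular Poisson structure $\pi$ with linear part
$\pi_0$ is equal to $\pi_0$ in suitable regular coordinates. In other
words, $\g_N$ is analytically nondegenerate over $\R$ and $\C$, and
smoothly nondegenerate over $\R$.
\end{thm}

We shall first find coordinates in which $\pi$ has weight zero, and then
remove its nonlinear terms one degree at a time. The first part rests on
the Poincar\'e--Dulac normal form with a parameter (see \cite{Ar}), which
we prove by Moser's path method. Let $\Gamma$ be the curve $x=0$.

\begin{lem}\label{lem:flat}
Let $\ell=6N+13$. Let $X_s$, $0\leq s\leq1$, be regular vector fields,
depending affinely on $s$, which annihilate $h$, vanish on $\Gamma$, and
have linear part $E$ at the origin. Let $R$ be a regular vector or
bivector field which vanishes to order $\ell$ along $\Gamma$.
\begin{enumerate}
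\item If $\Lie_{X_s}R=0$ for some $s$, then $R=0$.
\item There is a regular solution $Y_s$ of $\Lie_{X_s}Y_s=R$, depending
smoothly on $s$ and vanishing to order $\ell$ along $\Gamma$. If $R$ is a
vector field which annihilates $h$, then so is $Y_s$.
\end{enumerate}
\end{lem}
\pf In the real analytic case we complexify; the construction commutes
with complex conjugation. Choose a neighborhood
$U=\{|h|<\epsilon,\ |x|<\epsilon\}$ on which the Jacobian matrix of $X_s$
has norm at most $N+1$, and its $x$-block has hermitian part at least
$1/2$. The flow $\psi_t$ of $-X_s$, for $t\geq0$, maps $U$ into itself,
fixes $h$, and satisfies $|x\circ\psi_t|\leq\epsilon e^{-t/2}$.

Every derivative of $x\circ\psi_t$ with respect to $(s,h,x)$ satisfies the
variational equation in the $x$-directions, with an inhomogeneous term.
Each summand of that term contains either a lower derivative of
$x\circ\psi_t$, or a derivative of $X_s$ in $(s,h)$ only, which vanishes
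on $\Gamma$. By induction, every derivative of $x\circ\psi_t$ is
$O(e^{-t/3})$.

The inverse of the Jacobian matrix of $\psi_t$ satisfies a linear
equation whose coefficient matrix has norm at most $N+1$ and has bounded
derivatives. So this inverse and all its derivatives are
$O(e^{(N+2)t})$.

The coefficients of $R$ lie in the ideal $(x_1,\dots,x_N)^\ell$. Hence
$\psi_t^*R$ and all its derivatives are
$O(e^{(2N+4-\ell/3)t})=O(e^{-t/3})$. Since
$\frac d{dt}\psi_t^*R=-\Lie_{X_s}\psi_t^*R=-\psi_t^*\Lie_{X_s}R$, the first
assertion follows. For the second, take $Y_s=\int_0^\infty\psi_t^*R\,dt$.
\qed

\begin{pro}\label{pro:weight}
There is a regular change of coordinates, tangent to the identity, after
which
$$\pi=\ph\wedge X+P,$$
where $X$ and $P$ are regular functions of $h$ with values in $V^1$ and
$V^2$.
\end{pro}
\pf Let $X=\{h,\cdot\}$. It annihilates $h$ and has linear part $E$. All
the changes of coordinates below fix $h$.

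By the implicit function theorem, the zeros of $X$ form a curve tangent
to $\Gamma$, and we translate this curve to $\Gamma$. The eigenvalues
$1,\dots,N$ are distinct, so we may diagonalize the part of $X$ of degree
one. It becomes $\sum\lambda_i(h)x_i\partial_i$, with $\lambda_i(0)=i$.
The Lie derivative along this field multiplies a monomial vector or
bivector field of weight $w$ in the $x$-variables by a function of $h$
whose value at $0$ is $w$. For $w\neq0$ this function is invertible.

We can therefore remove, one degree at a time, all the terms of $X$ of
nonzero weight and of degree less than $\ell$. Then $X=X_0+R$, where
$X_0$ has weight zero and $R$ vanishes to order $\ell$ along $\Gamma$.
Put $X_s=X_0+sR$, and solve $[X_s,Y_s]=R$ by Lemma \ref{lem:flat}. The
flow $\phi_s$ of $Y_s$ fixes $h$ and satisfies
$\frac d{ds}\phi_s^*X_s=0$. So we may assume that $X$ has weight zero.

Write $\pi=\ph\wedge X+P$, and expand $P$ in a Taylor series in $x$, with
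coefficients depending on $h$. In the first equation of
(\ref{eq:jacobi}), the right side has weight zero, and $\Lie_X$ preserves
weights. So the part $P_w$ of $P$ of weight $w\neq0$ satisfies
$\Lie_XP_w=0$. Considering its terms of lowest degree, we get $P_w=0$.

Hence $P$ differs from its part of weight zero by a field which is flat
along $\Gamma$ and annihilated by $\Lie_X$. This field vanishes by Lemma
\ref{lem:flat}. \qed

\noindent{\bf Proof of Theorem \ref{thm:linear}.}
We start from the form given by Proposition \ref{pro:weight}, and denote
the parts of degree $k$ by $X^{(k)}$ and $P^{(k)}$. The changes of
coordinates below preserve weights, so they preserve this form.

\medskip\noindent
(a) We make $P^{(1)}=P_0$. The part of degree one of the second equation
of (\ref{eq:jacobi}) is $\Jac(P^{(1)})=0$. Thus $P^{(1)}$ is a family of
Lie brackets $[e_i,e_j]=\gamma_{ij}(h)e_{i+j}$, with $\gamma_{ij}(0)=j-i$.
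By rescaling $x_2,\dots,x_N$ with regular functions of $h$, we can arrange
that $\gamma_{1n}=n-1$ for $2\leq n<N$, and that $\gamma_{23}=1$.

Consider the Jacobi equations for structure constants normalized in this
way. A solution of their linearization at $P_0$ is a cocycle $c\in V^2$
of degree one with $c_{1n}=c_{23}=0$. By Proposition \ref{pro:nil},
$c=d\varphi$ with $\varphi(e_n)=\varphi_nx_n$. The normalization gives
$\varphi_{n+1}=\varphi_1+\varphi_n$ for $2\leq n<N$, and
$\varphi_5=\varphi_2+\varphi_3$. So $\varphi_n=n\varphi_1$, and $c=0$.
Therefore $P_0$ is an isolated solution, and $P^{(1)}=P_0$ for small $h$.

\medskip\noindent
(b) We make $X=E$. In degree one, the first equation of
(\ref{eq:jacobi}) says that $X^{(1)}$ is a cocycle. So $X^{(1)}=f(h)E$,
with $f(0)=1$. Let $k\geq2$, and suppose that $X^{(j)}=0$ for $1<j<k$.
Since $\Lie_EP=0$ and $E\wedge E=0$, the part of degree $k$ of the same
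equation is $\Lie_{X^{(k)}}P_0=0$. By Proposition \ref{pro:nil},
$X^{(k)}=0$. Thus $X=f(h)E$. Replacing $h$ by $\int_0^h du/f(u)$, we get
$X=E$.

\medskip\noindent
(c) We remove the higher terms of $P$. Let $k\geq2$, and suppose that
$P^{(j)}=0$ for $1<j<k$. Then $\ph P^{(k-1)}=0$, so the part of degree $k$
of the second equation of (\ref{eq:jacobi}) is $dP^{(k)}=0$. Applying a
fixed linear right inverse of $d$ on the space of cocycles, we write
$P^{(k)}=\Lie_YP_0$, where $Y$ is a regular function of $h$ with values in
the part of $V^1$ of degree $k$.

Take $x_i+Y(x_i)$ as new coordinates. They have the same weights as the
$x_i$, so $X$ is still $E$. The terms of $P$ of degree less than $k$ are
unchanged, and $P^{(k)}$ is replaced by $P^{(k)}-\Lie_YP_0=0$. The terms
involving $\ph Y$ have degree greater than $k$. Since the degrees in
$V^2$ are bounded, after finitely many steps $P=P_0$, that is,
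$\pi=\pi_0$. \qed

\section{Further examples}\label{sec:examples}

The derived algebra of $L_0$ is $L_1$, and $[L_k,L_k]=L_{2k+1}$ for
$k\geq1$. So $\g_N$ has derived length $\lfloor\log_2(N+1)\rfloor+1$.
Theorems \ref{thm:main} and \ref{thm:linear} therefore give, in every
dimension at least 13, a solvable Lie algebra which is strongly rigid and
is nondegenerate in all three categories. The derived lengths of these
algebras are unbounded.

The bound on $N$ cannot be lowered. For $7\leq N\leq11$, the algebra
$L_1/L_{N+1}$ belongs to a nontrivial one-parameter family of graded Lie
algebras \cite{Mi}. Hence $\g_N$ is not rigid as a Lie algebra, and by
\cite{BMP} it is not strongly rigid. For $N=11$ the failure is visible in
the proof of Lemma \ref{lem:solve}: the element $Bx_7=-288x_{12}$ is then
zero.

Direct sums provide more examples. If $\mathfrak s$ is semisimple, then
$H^1(\mathfrak s,S\mathfrak s)$ and $H^2(\mathfrak s,S\mathfrak s)$ vanish
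by Whitehead's lemmas. The K\"unneth formula and Theorem \ref{thm:main}
show that $\mathfrak s\oplus\g_N$ is strongly rigid for $N\geq12$.

Now let $\g=\g_{N_1}\oplus\dots\oplus\g_{N_r}$, with all $N_i\geq12$. The
same formula shows that $H^2(\g,S\g)$ is spanned by the constant bivector
fields $\partial_{h_i}\wedge\partial_{h_j}$. So $\g$ is formally
nondegenerate, as are the sums of copies of $\g_1$ treated in \cite{DM}.
For $r\geq2$ it is not strongly rigid, since $H^2(\g,\K)\neq0$.

Finally, consider the nilradical $\n$ itself, for $N\geq12$. It is not
strongly rigid, again because $H^2(\n,\K)\neq0$. However, $U\n$ is a
connected graded algebra, generated in weights 1 and 2, and the part of
weight zero of $HH^2(U\n)$ is the second cohomology of the complex
$V^\bullet$. This vanishes by Proposition \ref{pro:nil}. Hence $U\n$ has
no nontrivial deformation as a graded algebra.

\end{document}
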